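\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Jacobians with real multiplication]
{A short proof of Elkin's theorem on hyperelliptic jacobians
with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the jacobian of a curve $y^2=f(x)$ over a field of characteristic
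$p\neq2$, where $f$ is an irreducible separable sextic with Galois group
$\A_5$, and suppose that $X$ has multiplication by a real quadratic field $D$
over the ground field. A theorem of Elkin says that either $D$ is the whole
endomorphism algebra of $X$, or $X$ is supersingular and $p$ does not split
in $D$. We give a short proof. If $X$ has extra endomorphisms, then a
nontrivial perfect group of units commutes with $D$. This forces
supersingularity. It also excludes split primes, because a $p$-adic
quaternion division algebra has no nontrivial perfect group of units.
\end{abstract}

\maketitle

%===================================================================
\section{Statement of Results}
%===================================================================

Let $K$ be a field of characteristic $p\neq 2$, possibly zero, with algebraic
closure $K_a$ and absolute Galois group $\Gal(K)$. Given a separable
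polynomial $f(x)\in K[x]$, we write $\Gal(f)$ for its Galois group over $K$
and $J(C_f)$ for the jacobian of the curve
$$
C_f: y^2=f(x).
$$
For an abelian variety $X$ over $K$ and a field $F$ between $K$ and $K_a$,
let $\End_F(X)$ be the ring of endomorphisms of $X$ defined over $F$, and put
$\End_F^0(X)=\End_F(X)\otimes\Q$. We omit the subscript when $F=K_a$.
The group of $2$-torsion points of $X$ is denoted by $X_2$, and their field
of definition by $K(X_2)$. We call $X$ {\em supersingular} if it is isogenous
over $K_a$ to a power of a supersingular elliptic curve. The discriminant of
a quadratic order $\cO$ is denoted by $\delta(\cO)$. For a prime $p$, we
write $\bH_p$ for the quaternion $\Q$-algebra whose ramified places are $p$
and $\infty$.

Yu.~Zarhin \cite{ZarCM, ZarCMP, ZarNS} shows that $\End(J(C_f))=\Z$ whenever
$p\neq3$, the degree $n$ of $f$ is at least $5$, and $\Gal(f)$ is $\A_n$ or
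$\bS_n$. For irreducible sextics with Galois group $\A_5$ the ring can be
larger: Brumer's family \cite{Hashimoto} gives examples with multiplication
by $\Q(\sqrt5)$. In \cite{Elkin} A.~Elkin determines what happens in the
presence of such real multiplication. Our aim is a short proof of his result.

\begin{thm}[The Main Theorem]\label{mainthm}
Suppose that $K$ has characteristic $p\neq2$, that $f(x)\in K[x]$ is an
irreducible separable sextic, and that $D$ is a real quadratic field.
Put $X=J(C_f)$ and assume that
\begin{enumerate}
\item[(a)] $\Gal(f)\cong\A_5$;
\item[(b)] there is a ring embedding $D\hookrightarrow\End_K^0(X)$ that sends
$1$ to the identity of $X$.
\end{enumerate}
Then $\End_K(X)$ is isomorphic to an order of $D$, we have
$$
\delta(\End_K(X))\equiv5\bmod8,
$$
and $X$ falls into one of two cases:
\begin{enumerate}
\item[(i)] $X$ is absolutely simple and $\End(X)=\End_K(X)$;
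\item[(ii)] $p>0$, $X$ is supersingular, and $p$ does not split in $D$.
\end{enumerate}
\end{thm}

The proof in \cite{Elkin} first classifies the Galois-stable subalgebras of
$\End_{\F_2}(X_2)$, starting from Mortimer's tables of permutation modules.
Its longest part concerns split primes. There the Galois action on the
$2$-adic Tate module is used to identify the centralizer of $D$ with a
summand of the group algebra $D[\mathrm{SL}_2(\F_5)]$, whose ramification is
then read from Feit's tables of Schur indices. The later results of Elkin and
Zarhin \cite[Th.~1.1]{ElkZar} and of P.~Goodman \cite[\S2]{Goodman} allow
more Galois groups, but they assume characteristic zero, where case (ii) does
not arise.

Our proof needs no classification of subalgebras, no Schur multipliers, and
no characters or Schur indices. The point is that the group arising in the
centralizer of $D$ does not have to be identified. It is enough to know that
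it is {\em perfect}, that is, equal to its commutator subgroup.

In Section \ref{mainpf} we deduce Theorem \ref{mainthm} from the two
statements below. Subalgebras are always understood to contain the identity.
The first statement is proved in Section \ref{auxpf}.

\begin{thm}\label{auxthm}
Let $X$ be an abelian surface over a field $K$ of characteristic different
from $2$, with $\Gal(K(X_2)/K)\cong\A_5$. If $\End_K^0(X)$ contains a
quadratic field $D$, then $\End_K^0(X)=D$ and
$\delta(\End_K(X))\equiv5\bmod8$.
\end{thm}

The second takes care of split primes and is proved in Section \ref{nspf}.

\begin{thm}\label{nsthm}
Let $p$ be a prime, and let $D\subset\Mat_2(\bH_p)$ be a quadratic field in
which $p$ splits. If $H$ is a perfect subgroup of $\GL_2(\bH_p)$ that
commutes elementwise with $D$, then $H=\{1\}$.
\end{thm}

\begin{rmk}
Several ingredients are borrowed. Bounding $\End_K(X)$ by the commutant of
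the Galois action on torsion points goes back to Ribet and Mori; see
\cite[\S2]{ZarSurvey}. Doing so with a single element of order $5$ is the
method of Goodman \cite[\S2]{Goodman}, who builds on work of Lombardo.
Obtaining a perfect group of units from the Skolem--Noether theorem is an
idea of Zarhin \cite{ZarNS, ZarHom}, also used in \cite{Elkin}. The closest
form of it is \cite[Th.~2.4]{ElkZar}, whose minimal covers and universal
central extensions we replace by commutator subgroups. The classification of
endomorphism algebras of abelian surfaces plays the same role here as in
\cite{Elkin}. Lemma \ref{locallem} is a classical consequence of the
filtration of $p$-adic units. What appears to be new is its use, through
Theorem \ref{nsthm}, to exclude split primes.
\end{rmk}

\begin{rmk}
We never use the irreducibility of $f$. In fact, the proof applies to every
abelian surface $X$ over $K$ that satisfies (b) and has
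$\Gal(K(X_2)/K)\cong\A_5$.
\end{rmk}

%===================================================================
\section{Proof of the Main Result}
\label{mainpf}
%===================================================================

We begin by listing the standard facts that we need. Here $X$ is an abelian
surface over $K$.
\begin{enumerate}
\item[(A)] The $\Z$-module $\End(X)$ is free of finite rank, the algebra
$\End^0(X)$ is semisimple, and $\End^0(X)\otimes_\Q\Q_2$ embeds in
$\Mat_4(\Q_2)$ \cite[\S19]{Mumford}. In particular, every commutative
semisimple subalgebra of $\End^0(X)$ has dimension at most $4$.
\item[(B)] The group $\Gal(K)$ acts on the ring $\End(X)$ through a finite
quotient. For a finite separable extension $F/K$, the invariants of $\Gal(F)$
in $\End(X)$ and $\End^0(X)$ are $\End_F(X)$ and $\End_F^0(X)$, respectively
\cite[\S1]{ElkZar}.
\item[(C)] If $E$ is an elliptic curve over $K_a$, then $\End^0(E)$ is $\Q$
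or an imaginary quadratic field, unless $p>0$ and $E$ is supersingular, in
which case $\End^0(E)\cong\bH_p$ \cite[\S22]{Mumford}.
\item[(D)] If $X$ is absolutely simple, then $\End^0(X)$ is $\Q$, a real
quadratic field, an indefinite quaternion $\Q$-algebra, or a quartic CM field
\cite[\S6]{Oort}. We use only that its dimension is at most $4$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $A=\End^0(X)$ and identify $D$ with its image in $A$. The fifteen nonzero
points of $X_2$ are the classes of the divisors $(\alpha,0)-(\beta,0)$, one
for each unordered pair of distinct roots $\alpha,\beta$ of $f$. Only the
identity permutation of the roots preserves every pair, so $K(X_2)$ is the
splitting field of $f$. Hence Theorem \ref{auxthm} applies, and $\End_K(X)$
is an order of $D$ with discriminant congruent to $5$ modulo $8$. It remains
to show that (i) or (ii) holds.

\smallskip
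\noindent{\bf Step 1: A perfect group of automorphisms.}
By (B), the image of $\Gal(K)$ in $\Aut(A)$ is the Galois group of a finite
Galois extension $L/K$. Let $P$ be the term at which the derived series of
this group stabilizes, and let $F\subset L$ be the fixed field of $P$. Then
$P$ is perfect, and $F/K$ is Galois with solvable group. Since $\A_5$ has no
nontrivial solvable quotient, $F\cap K(X_2)=K$, and so
$\Gal(F(X_2)/F)\cong\A_5$. Applying Theorem \ref{auxthm} over $F$, we find
that the algebra of $P$-invariants is
\begin{equation}\label{inv}
A^P=\End_F^0(X)=D.
\end{equation}
If $P=\{1\}$, then $A=D$ is a field on which $\Gal(K)$ acts trivially. Thus
$X$ is absolutely simple and $\End(X)=\End_K(X)$, which is (i). From now on
we assume that $P\neq\{1\}$, and we prove (ii).

\smallskip
\noindent{\bf Step 2: A perfect group of units.}
Let $Z$ be the center of $A$. By (A), it is a product of number fields with
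$\dim_\Q Z\leq4$. Hence $\Aut(Z)$ acts faithfully on the set of ring
homomorphisms $Z\to\bC$, which has at most four elements. As $\bS_4$ is
solvable and $P$ is perfect, $P$ acts trivially on $Z$. By \eqref{inv},
$$
Z\subset D.
$$
In particular, $Z$ is a field and $A$ is a central simple $Z$-algebra. By the
Skolem--Noether theorem its $Z$-automorphisms are inner, so
$P\subset A^\times/Z^\times$.

Let $\widetilde P$ be the preimage of $P$ in $A^\times$, and put
$H=[\widetilde P,\widetilde P]$. The group $H$ maps onto $[P,P]=P$. Therefore
$H\neq\{1\}$ and $\widetilde P=HZ^\times$. Since $Z^\times$ is central, we
get $[H,H]=[\widetilde P,\widetilde P]=H$. Moreover, $P$ fixes $D$ pointwise.
Thus {\em $H$ is a nontrivial perfect subgroup of $A^\times$ that commutes
elementwise with $D$}.

\smallskip
\noindent{\bf Step 3: Supersingularity.}
Choose $u,v\in H$ with $uv\neq vu$. Then $u\notin D$, because $v$ commutes
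with $D$, and $v\notin D+Du$, because $u$ commutes with $D+Du$. So $1,u,v$
are linearly independent over $D$, and
$$
\dim_\Q A\geq6.
$$
By (D), $X$ is not absolutely simple, so it is isogenous over $K_a$ to a
product $E\times E'$ of elliptic curves. These curves are isogenous, since
$Z$ is a field. Hence $A\cong\Mat_2(\End^0(E))$. The algebra $\End^0(E)$ is
not $\Q$, because $\dim_\Q A\geq6$. It is not an imaginary quadratic field,
because $Z$ lies in the real field $D$. By (C), we conclude that $p>0$, that
$E$ and $X$ are supersingular, and that $A\cong\Mat_2(\bH_p)$.

Finally, since $H\neq\{1\}$, Theorem \ref{nsthm} shows that $p$ does not
split in $D$.
\end{proof}

%===================================================================
\section{Proof of the Auxiliary Theorem}
\label{auxpf}
%===================================================================

\begin{proof}[Proof of Theorem \ref{auxthm}]
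The group $G=\Gal(K(X_2)/K)\cong\A_5$ acts faithfully on the $4$-dimensional
$\F_2$-vector space $X_2$. Let $s\in G$ have order $5$. The polynomial
$\Phi(t)=(t^5-1)/(t-1)$ is irreducible over $\F_2$, because $2$ has order $4$
modulo $5$. The minimal polynomial of $s$ divides $(t-1)\Phi(t)$, differs
from $t-1$, and has degree at most $4$, so it is $\Phi(t)$. Thus
$\F_2[s]\cong\F_{16}$, and $X_2$ has dimension $1$ over this field. It
follows that the centralizer of $s$ in $\End_{\F_2}(X_2)$ is $\F_2[s]$, and
so $\End_G(X_2)$ is a subfield of $\F_2[s]$. It is a proper subfield, since
$s$ is not central in $G$. Hence $\End_G(X_2)$ is $\F_2$ or $\F_4$.

Put $\cO=\End_K(X)$. Multiplication by $2$ is a separable isogeny, so an
element of $\cO$ that kills $X_2$ has the form $2v$ with $v\in\End(X)$. As
$\End(X)$ is torsion-free, $v$ is Galois invariant and therefore lies in
$\cO$. This gives a ring embedding
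$$
\cO/2\cO\hookrightarrow\End_G(X_2)\subset\F_4.
$$
Consequently $\cO$ has rank at most $2$. Since $D\subset\cO\otimes\Q$, we
obtain $\cO\otimes\Q=D$ and $\cO/2\cO\cong\F_4$.

Write the quadratic order $\cO$ as $\Z[t]/(t^2+at+b)$. The polynomial
$t^2+at+b$ is irreducible modulo $2$, so $a$ and $b$ are odd. Therefore
$\delta(\cO)=a^2-4b\equiv5\bmod8$.
\end{proof}

%===================================================================
\section{Non-Supersingularity at Split Primes}
\label{nspf}
%===================================================================

Let $p$ be a prime and put $B=\bH_p\otimes_\Q\Q_p$. This is a division
algebra, because $\bH_p$ ramifies at $p$. We recall its basic structure
\cite[Ch.~II, \S1]{Vigneras}. The $p$-adic valuation of the reduced norm is a
discrete valuation $w:B^\times\to\Z$. Its valuation ring $\Lambda$ has the
two-sided maximal ideal $\fm=\{x\mid w(x)>0\}$, where $w(0)=\infty$, and
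$$
\Lambda/\fm\cong\F_{p^2},\qquad\bigcap_{k\geq1}\fm^k=\{0\}.
$$

\begin{lemma}\label{locallem}
Every perfect subgroup $H$ of $B^\times$ is trivial.
\end{lemma}

\begin{proof}
Any homomorphism from $H$ to an abelian group is trivial. Applying this to
$w$, we get $H\subset\Lambda^\times$. Applying it to reduction modulo $\fm$,
we get $H\subset1+\fm$. Now suppose that $H\subset1+\fm^k$ for some $k\geq1$.
For $x,y\in H$ we have
$$
xy-yx=(x-1)(y-1)-(y-1)(x-1)\in\fm^{2k}.
$$
So the image of $H$ in $(\Lambda/\fm^{2k})^\times$ is abelian, and therefore
trivial; that is, $H\subset1+\fm^{2k}$. By induction, $H\subset1+\fm^k$ for
all $k$, and $H=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nsthm}]
The algebra $\Mat_2(\bH_p)\otimes_\Q\Q_p=\Mat_2(B)$ is the endomorphism
algebra of the right $B$-vector space $B^2$. Since $p$ splits in $D$, its
subalgebra $D\otimes_\Q\Q_p\cong\Q_p\times\Q_p$ contains an idempotent
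$e\neq0,1$. In the decomposition
$$
B^2=eB^2\oplus(1-e)B^2
$$
both summands are nonzero, so each has dimension $1$ over $B$. The group $H$
commutes with $e$ and hence preserves both of them. Choosing a basis vector
in each summand, we obtain an embedding
$H\hookrightarrow B^\times\times B^\times$. The two projections of $H$ are
perfect, so they are trivial by Lemma \ref{locallem}. Thus $H=\{1\}$.
\end{proof}

The proof of Theorem \ref{mainthm} is now complete.

\begin{rmk}
A few more lines show that case (ii) forces $D=\Q(\sqrt5)$, and hence $p=5$
or $p\equiv\pm2\bmod5$. (This can also be extracted from the description of
the centralizer of $D$ in \cite{Elkin}.) Assume (ii) and keep the notation of
Section \ref{mainpf}, so that $Z=\Q$.

The normal subgroup $\Gal(L(X_2)/L)$ of $\Gal(F(X_2)/F)\cong\A_5$ is proper
by Theorem \ref{auxthm}, because $\End_L^0(X)=A\neq D$. Hence
$F(X_2)\subset L$, and $5$ divides the order of $P=\Gal(L/F)$. Elements of
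$H$ are products of commutators, so they have reduced norm $1$, and
$H\cap\Q^\times\subset\{\pm1\}$. Thus $H$ is finite and contains an element
$\zeta$ of order $5$.

The algebra $D[\zeta]$ is a quotient of $D[t]/(t^5-1)$, so it is commutative
and semisimple. By (A), its dimension over $\Q$ is at most $4$. On the other
hand, the minimal polynomial of $\zeta$ over $\Q$ is divisible by
$(t^5-1)/(t-1)$. Therefore $D[\zeta]=\Q[\zeta]$ is the fifth cyclotomic
field, whose only quadratic subfield is $\Q(\sqrt5)$.
\end{rmk}

\end{document}
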